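\documentclass[twoside]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb}

\title{\bf On the maximal horizontal velocity in travelling water waves with arbitrary vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Om}{\Omega}
\newcommand{\ovo}{\overline\Om}
\newcommand{\mcs}{{\mathcal S}}
\newcommand{\mcb}{{\mathcal B}}
\newcommand{\mcl}{{\mathcal L}}
\newcommand{\hg}{\hat\Gamma}
\newcommand{\hgm}{\hat\Gamma_{\max}}
\newcommand{\bdr}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
We determine the vorticity functions for which the crest of every Stokes wave is a point of maximal horizontal velocity: they are exactly those whose primitive is nonpositive. This follows from a sharp bound on the horizontal velocity which holds for every vorticity function. For nonpositive vorticity we show that the horizontal velocity is largest at the highest points of the surface, for arbitrary periodic profiles. This removes the monotonicity assumption on the vorticity from a theorem of Varvaruca.
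\end{abstract}

\section{Introduction}

This article is concerned with the location of the largest horizontal velocity in a periodic two-dimensional gravity wave with vorticity.

Seen from a frame which travels with the wave, the motion is steady. The fluid fills the region $\Om$ between a flat bed $\mcb:=\{(x,0):x\in\bdr\}$ and a free surface $\mcs:=\{(x,\eta(x)):x\in\bdr\}$, where $\eta$ is positive and periodic. Its velocity in this frame is $(\psi_y,-\psi_x)$, where the stream function $\psi$ is periodic in $x$ and satisfies
\begin{subequations}\label{pb}
\begin{align}
&\Delta\psi=-\gamma(\psi)\quad\text{in }\Om,\label{p0}\\
&\psi=B\quad\text{on }\mcb,\\
&\psi=0\quad\text{on }\mcs,\\
&|\nabla\psi|^2+2gy=Q\quad\text{on }\mcs,\\
&\psi_y<0\quad\text{in }\ovo.\label{p4}
\end{align}
\end{subequations}
The positive constants $g,B$ and the vorticity function $\gamma:[0,B]\to\bdr$ are given, and $Q$ is a parameter. We refer to Constantin and Strauss \cite{CoS} for the derivation of (\ref{pb}).

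The continua of solutions constructed in \cite{CoS} contain sequences along which $\max_{\ovo}\psi_y\to0$. The location of this maximum therefore indicates where stagnation sets in. In the computations of Ko and Strauss \cite{KS} this happens at the crest, on the bed or in the interior, depending on $\gamma$.

For irrotational waves the maximum is at the crest, see Toland \cite{T}. Constantin and Strauss \cite[Theorem 4.1]{CoS1} proved the same for small nonpositive constant vorticity. The result closest to ours is that of Varvaruca \cite[Theorem 2.3]{V1}: if
\begin{equation}\label{old}
\gamma\le0\quad\text{and}\quad\gamma'\ge0\quad\text{on }[0,B],
\end{equation}
and the profile has finitely many monotone arcs per period, then $\psi_y$ is largest at the highest points of $\mcs$. The condition on $\gamma'$ serves to make $\psi_y$ subharmonic. The sign of $\gamma$ ensures that the pressure exceeds its atmospheric value, and this controls $\psi_y$ along $\mcs$. Related results for particular classes of vorticity functions are in \cite{Ba,E}. For general $\gamma$ there is a sharp lower bound for the speed $|\nabla\psi|$, see \cite[Proposition 3.2]{V2}, but it gives no control of $\psi_y$ without a bound on the slopes of the streamlines.

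Our first result is that the condition on $\gamma'$ in (\ref{old}) can be dropped, for arbitrary periodic profiles. Our main result removes the sign condition on $\gamma$ as well, for Stokes waves, that is, symmetric waves with one crest per period. All the nontrivial waves in the continua of \cite{CoS} are of this kind. We prove that, whatever the vorticity function,
\[
\psi_y^2\ \ge\ \psi_y^2\big|_{\rm crest}-2\max_{s\in[0,B]}\int_0^s\gamma(t)\,dt\qquad\text{in }\ovo,
\]
and that the last term is optimal for each $\gamma\in C^{1,\alpha}$. It follows that the crest is a point of maximal horizontal velocity in every Stokes wave if and only if $\int_0^s\gamma(t)\,dt\le0$ for all $s\in[0,B]$.

The proof of the main result makes no use of the sign of the pressure. We take the dynamic pressure and the slope of the streamlines as independent variables. This turns (\ref{pb}) into an obstacle problem, in which the vorticity enters through a single coefficient, and we then compare with an explicit barrier.

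\section{The Main Results}

As in \cite{V1}, we assume that $\gamma\in C^1([0,B])$, $\eta\in C^3(\bdr)$ and $\psi\in C^3(\ovo)$. By a \emph{wave} we mean such a solution of (\ref{pb}) which is $2L$-periodic in $x$ for some $L>0$, with $\eta$ not constant. Let
\[
\hg(s):=\int_0^s\gamma(t)\,dt,\qquad \hgm:=\max_{s\in[0,B]}\hg(s).
\]
Then $\hgm\ge0$, with equality if and only if $\hg\le0$ on $[0,B]$.

The first theorem reduces the problem to one on the free surface.

\begin{theorem}\label{tsurf}
For any $\gamma$ and any wave,
\begin{equation}\label{surf}
\psi_y^2>\min_{x\in\bdr}\frac{Q-2\hgm-2g\eta(x)}{1+\eta'(x)^2}\qquad\text{in }\Om\cup\mcb.
\end{equation}
In particular, if $\hg\le0$ on $[0,B]$, then $\max_{\ovo}\psi_y$ is attained only on $\mcs$.
\end{theorem}

Combined with the pressure estimate of \cite{V1,V2}, this gives the following result, in which nothing is assumed about $\gamma'$ or about the shape of the profile.

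\begin{theorem}\label{tneg}
Suppose that $\gamma\le0$ on $[0,B]$. Then, for any wave, $\max_{\ovo}\psi_y$ is attained precisely at the highest points of $\mcs$.
\end{theorem}

In \cite{V1} the inequality (\ref{p4}) is required only in $\Om$, but this makes no difference when $\gamma\le0$. Indeed, $\psi$ is then subharmonic, so $\psi_y<0$ on $\mcb$ by Hopf's lemma. If $\psi_y$ has a zero on $\mcs$, then $Q=2g\max\eta$, and its zeros are precisely the highest points. Thus Theorem \ref{tneg} contains \cite[Theorem 2.3]{V1}.

We call a wave a \emph{Stokes wave} if $\eta$ and $\psi$ are even in $x$ and $\eta'<0$ on $(0,L)$. (For the fact that symmetry is a consequence of monotonicity between crests and troughs, see \cite{CEW}.) We write $\Om_+$ and $\mcs_+$ for the parts of $\Om$ and $\mcs$ where $0<x<L$. The next theorem states that the relative speed increases along each streamline from the crest line to the trough line. It supplies the convexity on which the main proof depends.

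\begin{theorem}\label{tmono}
For any $\gamma$ and any Stokes wave,
\[
\Big(\partial_x-\frac{\psi_x}{\psi_y}\,\partial_y\Big)|\nabla\psi|^2>0\qquad\text{in }\Om_+\cup\mcs_+.
\]
\end{theorem}

We now state the main result. With $|\nabla\psi|^2$ on the left-hand side, (\ref{main}) would follow from \cite[Proposition 3.2]{V2}. The new point is that the horizontal component of the velocity alone obeys the same bound.

\begin{theorem}\label{tmain}
For any $\gamma$ and any Stokes wave,
\begin{equation}\label{main}
\psi_y^2\ge\psi_y^2(0,\eta(0))-2\hgm\qquad\text{in }\ovo,
\end{equation}
and the inequality is strict at every point other than a crest. In particular, if $\hg\le0$ on $[0,B]$, then $\max_{\ovo}\psi_y$ is attained precisely at the crests.
\end{theorem}

Hence, if $\hg\le0$, the speed at the crest tends to $0$ along every sequence of Stokes waves for which $\max_{\ovo}\psi_y\to0$. This is one of the two hypotheses under which extreme waves are obtained in \cite[Theorem 4.1]{V2}, and the question of its range of validity is raised in that paper.

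Theorem \ref{tmain} is sharp in the following sense.

\begin{theorem}\label{tsharp}
Let $g,B>0$ and $\gamma\in C^{1,\alpha}([0,B])$, where $\alpha\in(0,1)$. Then the supremum of $\psi_y^2(0,\eta(0))-\min_{\ovo}\psi_y^2$ over all Stokes waves, of all periods, equals $2\hgm$. Moreover, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\hg\le0$ on $[0,B]$;
\item[\rm(ii)] in every Stokes wave, $\max_{\ovo}\psi_y$ is attained at the crests;
\item[\rm(iii)] in every wave, $\max_{\ovo}\psi_y$ is attained on $\mcs$.
\end{itemize}
\end{theorem}

We do not know whether (\ref{main}) extends to waves with several crests per period when $\gamma$ takes positive values. For such waves with $\hg\le0$, Theorem \ref{tsurf} places the maximum of $\psi_y$ on $\mcs$, but we have not shown that it lies at a highest point.

\section{Proofs of the Main Results}

Dividing $\psi$ by $\sqrt{2g}$, and rescaling $B$, $Q$ and $\gamma$ accordingly, we may assume that $2g=1$. Define in $\ovo$
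\begin{gather*}
u:=-\psi_y>0,\qquad \mu:=\psi_x/\psi_y,\\
p:=|\nabla\psi|^2+2\hg(\psi)-2\hgm,\qquad r:=Q-2\hgm-y.
\end{gather*}
The streamlines have slope $-\mu$, and $-p/2$ is the dynamic pressure up to an additive constant. Clearly
\begin{equation}\label{pu}
p\le|\nabla\psi|^2=u^2(1+\mu^2)\quad\text{in }\ovo.
\end{equation}
By (\ref{p0}), $p_x=2(\psi_y\psi_{xy}-\psi_x\psi_{yy})$ and $p_y=2(\psi_x\psi_{xy}-\psi_y\psi_{xx})$. With the notation $\nabla^\perp f:=(f_y,-f_x)$, this reads
\begin{equation}\label{cr}
\nabla p=2u^2\nabla^\perp\mu.
\end{equation}
Consequently
\begin{equation}\label{div}
\dv(u^{-2}\nabla p)=0,\qquad \dv(u^2\nabla\mu)=0\qquad\text{in }\Om.
\end{equation}
(Equations of this type for the direction of a steady flow are well known, see for instance \cite{HN}.) On the boundary,
\begin{equation}\label{bc}
p=r,\quad\mu=-\eta'\quad\text{on }\mcs,\qquad\qquad \mu=0,\quad p_y=0\quad\text{on }\mcb.
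\end{equation}

\begin{proof}[Proof of Theorem \ref{tsurf}]
Let $\lambda$ be the right-hand side of (\ref{surf}), and let $f:=p-\lambda(1+\mu^2)$. By (\ref{bc}), $\min_\mcs f=0$, and $f_y=0$ on $\mcb$. By (\ref{cr}), $\nabla p$ and $\nabla\mu$ are orthogonal, so that
\[
|\nabla f|\ge|\nabla p|=2u^2|\nabla\mu|.
\]
In particular $f$ is not constant, since otherwise $\mu\equiv0$ and $\eta$ would be constant. By (\ref{div}),
\[
\Delta f=\frac2u\nabla u\cdot(\nabla p+2\lambda\mu\nabla\mu)-2\lambda|\nabla\mu|^2.
\]
Hence $|\Delta f|\le C|\nabla f|$ in $\Om$ for some constant $C$, which means that $\Delta f+\mathbf b\cdot\nabla f=0$ for some bounded vector field $\mathbf b$. By the strong maximum principle and Hopf's lemma, the minimum of the periodic function $f$ is attained neither in $\Om$ nor on $\mcb$. Thus $f>0$ in $\Om\cup\mcb$, and (\ref{surf}) follows from (\ref{pu}). Finally, if $\hgm=0$, then $\lambda=\min_\mcs\psi_y^2$.
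\end{proof}

\begin{proof}[Proof of Theorem \ref{tneg}]
Since $\hgm=0$, Theorem \ref{tsurf} shows that it is enough to consider $\psi_y$ on $\mcs$. Here we follow \cite{CoS1,V1} and \cite[Section 3]{V2}. Let $R:=(p-r)/2$, which is the negative of the pressure. By (\ref{div}) and the orthogonality of $\nabla p$ and $\nabla\mu$,
\[
|\nabla\psi|^2\Delta p=\nabla|\nabla\psi|^2\cdot\nabla p=(\nabla p-2\gamma(\psi)\nabla\psi)\cdot\nabla p.
\]
Substituting $\nabla p=2\nabla R-(0,1)$ we obtain, for some bounded $\mathbf b$,
\[
\Delta R+\mathbf b\cdot\nabla R=\frac{1+2\gamma(\psi)\psi_y}{2|\nabla\psi|^2}>0\quad\text{in }\Om.
\]
Since $R=0$ on $\mcs$ and $R_y=1/2$ on $\mcb$, it follows that $R<0$ in $\Om$, and that $R_y>0$ on $\mcs$ by Hopf's lemma. Along $\mcs$,
\[
\frac{d}{dx}\Big[\frac12\psi_y^2(x,\eta(x))\Big]=\psi_y\psi_{xy}-\psi_x\psi_{yy}=R_x=-\eta'R_y.
\]
So $\eta'=0$ at each minimum point of $\psi_y^2$ on $\mcs$. As $\psi_y^2=Q-\eta$ wherever $\eta'=0$, the minimum points are precisely the highest points of $\mcs$.
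\end{proof}

We need a second solution of the system (\ref{cr}). Let $\xi:=x+r\mu$. Since $\nabla\psi=-u(\mu,1)$, we have $u_x=(u\mu)_y$, and (\ref{div}) gives
\[
\dv(u^2\nabla\xi)=(u^2)_x-(u^2\mu)_y-u^2\mu_y=2u\big(u_x-(u\mu)_y\big)=0.
\]
Hence there exists $F\in C^2(\ovo)$ such that
\begin{equation}\label{F}
\nabla F=2u^2\nabla^\perp\xi=2u\nabla\psi+r\nabla p.
\end{equation}
As $\psi=0$ and $r=p$ on $\mcs$, the additive constant can be chosen so that
\begin{equation}\label{Fs}
F=p^2/2\quad\text{on }\mcs.
\end{equation}
The function $F$ is closely related to the flow force; for another use of a function of this kind see \cite{KLW}. The topological step in the next proof is the one familiar from the Rad\'o--Kneser--Choquet theorem and its extension in \cite{AN}.

\begin{proof}[Proof of Theorem \ref{tmono}]
The quantity in question equals $p_x-\mu p_y$. On $\mcs_+$ it equals $-\eta'>0$, so it suffices to show that it has no zero in $\Om_+$. Suppose that it vanishes at $z_*\in\Om_+$. Then $\nabla p$ is a multiple of $\nabla\psi$ at $z_*$. By (\ref{F}), $z_*$ is a critical point either of $f:=p$, or of $f:=F-\ell p+\ell^2/2$ for some $\ell\in\bdr$.

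In both cases $\dv(u^{-2}\nabla f)=0$ in $\Om$, $f$ is even about the lines $x=0$ and $x=L$, and $f_y\le0$ on $\mcb$. On $\overline{\mcs_+}$ we have $f=r$ or $f=(r-\ell)^2/2$, and $r$ is strictly monotone there. Hence $f$ is not constant, and its sublevel sets on $\overline{\mcs_+}$ are connected.

Let $c:=f(z_*)$ and $U:=\{z\in\overline{\Om_+}:f(z)<c\}$. We claim that $U$ is connected. It is enough to show that every component $O$ of $U$ meets $\mcs$. The function $f$ attains its minimum over $\overline O$ on a compact subset of $O$. By evenness, each point of this subset is a local minimum point of $f$ in $\ovo$. If $O$ did not meet $\mcs$, then $f$ would be constant near each of these points, by the strong maximum principle or by Hopf's lemma on $\mcb$. The subset would be open and closed in $\overline{\Om_+}$, which is impossible. This proves the claim.

By the theorem of Hartman and Wintner \cite{HW}, a nonconstant solution of $\Delta f+\mathbf b\cdot\nabla f=0$ in a planar domain, with $\mathbf b$ of class $C^1$, has at a critical point the expansion
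\[
f(z)=c+\operatorname{Re}\big(a(z-z_*)^n\big)+o(|z-z_*|^n),\qquad a\in\mathbb C\setminus\{0\},\quad n\ge2.
\]
So there are four short segments issuing from $z_*$ on which $f-c$ has, in cyclic order, the signs $-,+,-,+$. Joining the first to the third by an arc in $U$, we obtain a Jordan curve in $\overline{\Om_+}$ on which $f\le c$, and which encloses an initial piece of the second or the fourth segment. The enclosed region lies in $\Om_+$, so this contradicts the maximum principle.
\end{proof}

We now pass to the hodograph plane. For a Stokes wave, let $p_c<p_t$ be the values of $p$ at the crest and at the trough, so that
\begin{equation}\label{pc}
p_c=\psi_y^2(0,\eta(0))-2\hgm.
\end{equation}
Let $X:[p_c,p_t]\to[0,L]$ be the inverse of $x\mapsto Q-2\hgm-\eta(x)$, and let $m:=-\eta'\circ X$. Then $X'=1/m$ on $(p_c,p_t)$, and
\begin{equation}\label{m}
\begin{gathered}
m\in C([p_c,p_t])\cap C^2((p_c,p_t)),\\
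m>0\ \text{ on }(p_c,p_t),\qquad m(p_c)=m(p_t)=0.
\end{gathered}
\end{equation}
We set
\[
D:=\{(p,\mu):p_c<p<p_t,\ 0<\mu<m(p)\},\qquad
\Sigma:=\{(p,m(p)):p_c<p<p_t\}.
\]
The function $w$ in the next lemma is a transform of Baiocchi type. Such transforms were used in the hodograph plane, for irrotational flow past a profile, by Brezis and Stampacchia \cite{BS}.

\begin{lemma}\label{lhod}
For a Stokes wave, $\Phi:=(p,\mu)$ is a $C^2$ diffeomorphism of $\Om_+\cup\mcs_+$ onto $D\cup\Sigma$. There exists $w\in C^2(D\cup\Sigma)$ such that
\begin{equation}\label{w1}
w=|\nabla w|=0\ \text{ on }\Sigma,\qquad w_{\mu\mu}>0\ \text{ in }D,
\end{equation}
and, with $u$ regarded as a function of $(p,\mu)$,
\begin{equation}\label{w2}
w_{pp}+\frac1{4u^4}\,w_{\mu\mu}=\frac1{m(p)}+\mu\quad\text{in }D.
\end{equation}
\end{lemma}

\begin{proof}
We have $\mu>0$ on $\mcs_+$ and $\mu=0$ on the rest of $\partial\Om_+$, so $\mu>0$ in $\Om_+$ by (\ref{div}). By (\ref{cr}) the Jacobian of $\Phi$ is $|\nabla p|^2/(2u^2)$, which is positive in $\Om_+\cup\mcs_+$ by Theorem \ref{tmono}.

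The map $\Phi$ sends $\mcs_+$ bijectively onto $\Sigma$, and the rest of $\partial\Om_+$ to a path in the line $\mu=0$ joining the endpoints of $\Sigma$. Its degree is therefore $1$ at the points of $D$, and $0$ at the points of $\{\mu>0\}\setminus\overline D$. Since the Jacobian is positive, the former have exactly one preimage and the latter have none. Since $\Phi(\Om_+)$ is open, it does not meet $\Sigma$ either. This proves the first assertion.

Now regard $\psi$, $\xi$ and $F$ as functions of $(p,\mu)$. By (\ref{F}) and (\ref{cr}),
\[
\nabla F=2u^2(\xi_p\nabla^\perp p+\xi_\mu\nabla^\perp\mu)=\xi_\mu\nabla p-4u^4\xi_p\nabla\mu,
\]
that is,
\begin{equation}\label{hod}
F_p=\xi_\mu,\qquad F_\mu=-4u^4\xi_p.
\end{equation}
Also, by (\ref{F}) and Theorem \ref{tmono},
\begin{equation}\label{sign}
F_\mu=2u\psi_\mu=2u\,\frac{p_x\psi_y-p_y\psi_x}{p_x\mu_y-p_y\mu_x}=-\frac{4u^4(p_x-\mu p_y)}{|\nabla p|^2}<0.
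\end{equation}
Define
\[
w(p,\mu):=\int_\mu^{m(p)}\Big(F(p,\nu)-\frac{p^2}2\Big)\,d\nu.
\]
On $\Sigma$ we have $F=p^2/2$ by (\ref{Fs}), and $\xi=X(p)+p\,m(p)$. Hence, by (\ref{hod}),
\[
w_\mu=\frac{p^2}{2}-F,\qquad w_p=\int_\mu^{m(p)}\big(\xi_\mu(p,\nu)-p\big)\,d\nu=X(p)+p\mu-\xi,
\]
and both vanish on $\Sigma$. Therefore $w_{\mu\mu}=-F_\mu$ and $w_{pp}=1/m+\mu-\xi_p$. Now (\ref{w1}) and (\ref{w2}) follow from (\ref{hod}) and (\ref{sign}).
\end{proof}

The next lemma is the core of the argument. It involves the operator
\[
\mcl:=\partial_p^2+\frac{(1+\mu^2)^2}{4p^2}\,\partial_\mu^2,
\]
which is the operator in (\ref{w2}) when the flow is irrotational.

\begin{lemma}\label{lbar}
Let $0<p_c<p_t$, and let $m$ satisfy {\rm(\ref{m})}. Suppose that $w\in C^2(D\cup\Sigma)$ satisfies {\rm(\ref{w1})} and
\begin{equation}\label{w3}
w_{pp}\le\frac1{m(p)}+\mu\le\mcl w\quad\text{in }D.
\end{equation}
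Then $p/(1+m(p)^2)>p_c$ for all $p\in(p_c,p_t]$.
\end{lemma}

\begin{proof}
Suppose not. Then the minimum $\lambda>0$ of $p/(1+m(p)^2)$ over $[p_c,p_t]$ is attained at some $p_0\in(p_c,p_t)$. The hypotheses are preserved when $m(p)$ and $w(p,\mu)$ are replaced by $m(\lambda p)$ and $\lambda^{-2}w(\lambda p,\mu)$, so we may assume that $\lambda=1$. Then $p_c\ge1$. Extend $m$ by zero to $\bdr$, and write
\[
t:=p-1,\qquad T:=p_0-1>0,\qquad m_0:=m(p_0).
\]
We have
\begin{equation}\label{touch}
m(1+t)\le\sqrt t\quad\text{for all }t\ge0,\qquad m_0=\sqrt T.
\end{equation}
Define $k\in(0,1/\sqrt2)$ and $K$ by
\begin{equation}\label{k}
m_0=\frac{4k}{1-2k^2},\qquad K:=k+\frac1{2k}.
\end{equation}
Note that $m_0>2k$ and $k+1/m_0=K/2$. We shall bound $w$ on the line $\mu=k$, and then construct above that line a nonnegative barrier which vanishes at $(p_0,m_0)$.

\medskip\noindent{\it Step 1: a bound on the line $\mu=k$.}
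For $t\ge0$ let
\[
G(t):=k+\frac1{\max\{m(1+t),2k\}},\qquad W(t):=\int_0^t(t-s)G(s)\,ds.
\]
Extend $w$ by zero to the half-plane $\mu>0$. By (\ref{w1}), the extension is of class $C^1$ and convex in $\mu$. For fixed $\mu>0$, the function $w_p(\cdot,\mu)$ is Lipschitz, and $w=w_p=0$ outside the set where $m>\mu$. The first inequality in (\ref{w3}) therefore gives
\[
w(p,\mu)\le\int_{\{s\in(1,p)\,:\,m(s)>\mu\}}(p-s)\Big(\frac1{m(s)}+\mu\Big)\,ds\qquad\text{for }p\ge1.
\]
We average this over $\mu\in(0,2k)$. For any number $m>0$,
\[
\frac1{2k}\int_0^{\min\{m,2k\}}\Big(\frac1m+\mu\Big)\,d\mu\le\frac1{\max\{m,2k\}}+k.
\]
Using the convexity of $w$ in $\mu$, we conclude that
\begin{equation}\label{line}
w(p,k)\le\frac1{2k}\int_0^{2k}w(p,\mu)\,d\mu\le W(t)\qquad\text{for all }t\ge0.
\end{equation}

\medskip\noindent{\it Step 2: comparison of $W$ with a power.}
By (\ref{touch}) and (\ref{k}),
\[
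\frac K2\le G(t)\le K\quad\text{for }t\le T,\qquad
G(t)\ge k+\frac1{\sqrt t}\ge\frac K2\sqrt{\frac Tt}\quad\text{for }t\ge T.
\]
Let $\kappa:=2W'(T)/(3\sqrt T)$, so that
\begin{equation}\label{kappa}
0<\kappa\le\tfrac23K\sqrt T.
\end{equation}
On $(0,T]$ we have $2tW''\ge Kt\ge W'$. Hence $W'(t)/\sqrt t$ is nondecreasing there, and $W'(t)\le\frac32\kappa\sqrt t$. For $t\ge T$, by (\ref{kappa}),
\[
W'(t)\ge\tfrac32\kappa\sqrt T+K\sqrt T\,(\sqrt t-\sqrt T)\ge\tfrac32\kappa\sqrt t.
\]
Thus $W(t)-\kappa t^{3/2}$, which vanishes at $0$, attains its minimum over $[0,\infty)$ at $T$. In other words, there is a constant $A\ge0$ such that
\begin{equation}\label{power}
W(t)+A\ge\kappa t^{3/2}\quad\text{for all }t\ge0,\quad\text{with equality at }t=T.
\end{equation}

\medskip\noindent{\it Step 3: the barrier.}
For $\mu\ge k$ let $\theta:=\arctan\mu$ and $\phi:=\theta-\arctan k\in[0,\pi/2)$. For $\mu>k$,
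\begin{equation}\label{phi}
\cot\phi-k=\frac{1+k^2}{\mu-k},\qquad \sin^2\phi=\frac{(\mu-k)^2}{(1+\mu^2)(1+k^2)}.
\end{equation}
Let $\phi_0$ be the value of $\phi$ at $\mu=m_0$, and let $\beta:=T/(p_0\sin^2\phi_0)$. Since $T=m_0^2$ and $p_0=1+m_0^2$, we find from (\ref{k}) and (\ref{phi}) that
\begin{equation}\label{const}
Kk=\frac{1+2k^2}2,\qquad K\tan\phi_0=\frac{3+2k^2}2,\qquad
\beta=\frac{16(1+k^2)}{(3+2k^2)^2}\in\Big(1,\frac{16}9\Big).
\end{equation}
For $t\ge0$ put
\[
b(t):=\beta p-t=\beta+(\beta-1)t>0,\qquad J(t):=b(t)^{3/2}+kt^{3/2},
\]
and let $\Lambda(t):=J(T)+J'(T)(t-T)$. For $t\ge0$ and $\mu\ge k$ define
\[
\overline w:=W(t)+A+\frac12(\mu-k)(t-T)^2+\frac{\kappa(\mu-k)}{1+k^2}\Big[\Lambda(t)-(\beta p)^{3/2}\cos\phi\Big].
\]
For any smooth function $\chi$ one has
\[
(1+\mu^2)^2\,\frac{d^2}{d\mu^2}\,\frac{\chi(\theta)}{\cos\theta}=\frac{\chi''(\theta)+\chi(\theta)}{\cos\theta}.
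\]
Since $(\mu-k)\cos\phi$ is a constant multiple of $\sin2\phi/\cos\theta$, it follows that $\mcl\big(p^{3/2}(\mu-k)\cos\phi\big)=0$. Therefore
\begin{equation}\label{super}
\mcl\overline w=G(t)+\mu-k\le\frac1{m(p)}+\mu\le\mcl w\qquad\text{in }D\cap\{\mu>k\}.
\end{equation}

\medskip\noindent{\it Step 4: the sign of the barrier.}
Let $t\ge0$ and $\mu>k$. H\"older's inequality gives
\[
t+b\le\Big(\frac{t^{3/2}}{\sin\phi}+\frac{b^{3/2}}{\cos\phi}\Big)^{2/3}(\sin^2\phi+\cos^2\phi)^{1/3},
\]
that is, $(\beta p)^{3/2}\cos\phi\le t^{3/2}\cot\phi+b^{3/2}$. Equality holds when $t=\beta p\sin^2\phi$, which is the case at $(p_0,m_0)$ by the choice of $\beta$. Combining this with (\ref{power}) and the first identity in (\ref{phi}), we obtain
\begin{equation}\label{low}
\overline w\ge\frac{\mu-k}{1+k^2}\Big[\frac{1+k^2}2(t-T)^2-\kappa\big(J(t)-\Lambda(t)\big)\Big],
\end{equation}
with equality at $(p_0,m_0)$. In particular $\overline w(p_0,m_0)=0$.

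For $s\ge0$ and $s_0>0$,
\[
s^{3/2}-s_0^{3/2}-\frac32s_0^{1/2}(s-s_0)\le\frac{(s-s_0)^2}{2\sqrt{s_0}},
\]
since the right side minus the left side equals $s(\sqrt s-\sqrt{s_0})^2/(2\sqrt{s_0})$. We apply this to both terms of $J$, noting that $b(T)=T\cot^2\phi_0$. By (\ref{kappa}) and (\ref{const}),
\begin{align*}
\kappa\big(J(t)-\Lambda(t)\big)&\le\frac{(t-T)^2}2\cdot\frac{2K}3\Big[(\beta-1)^2\tan\phi_0+k\Big]\\
&\le\frac{(t-T)^2}2\Big[\frac{49}{81}\cdot\frac{3+2k^2}3+\frac{1+2k^2}3\Big]\\
&=\frac{(t-T)^2}2\Big[1+k^2-\frac{15-17k^2}{243}\Big].
\end{align*}
As $k^2<1/2$, we have $15-17k^2>0$, and (\ref{low}) shows that
\begin{equation}\label{pos}
\overline w\ge0\quad\text{for }t\ge0,\ \mu>k,\quad\text{with strict inequality if }t\ne T.
\end{equation}
Hence $(p_0,m_0)$ is an interior minimum point of $\overline w$, and $\nabla\overline w(p_0,m_0)=0$.

\medskip\noindent{\it Step 5: conclusion.}
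Let $D'$ be the component of $D\cap\{\mu>k\}$ which has $(p_0,m_0)$ on its boundary. Its boundary is contained in $\Sigma\cup\{\mu=k\}$, so $\overline w-w\ge0$ on $\partial D'$ by (\ref{w1}), (\ref{line}) and (\ref{pos}). Moreover, $\overline w-w>0$ at the points of $\Sigma$ near to, but different from, $(p_0,m_0)$. The operator $\mcl$ is uniformly elliptic in $D'$, so (\ref{super}) and the strong maximum principle give $\overline w-w>0$ in $D'$. But $\overline w-w$ vanishes together with its gradient at $(p_0,m_0)$, and near this point $\partial D'$ is of class $C^2$. This contradicts Hopf's lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
By (\ref{pc}), the right-hand side of (\ref{main}) is $p_c$. If $p_c\le0$ there is nothing to prove, so let $p_c>0$, and let $w$ be given by Lemma \ref{lhod}. In $D$ we have $p>0$, and so (\ref{pu}) gives
\[
0<\frac1{4u^4}\le\frac{(1+\mu^2)^2}{4p^2}.
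\]
Since $w_{\mu\mu}>0$, equation (\ref{w2}) implies (\ref{w3}). By (\ref{pu}), Lemma \ref{lbar} and symmetry,
\[
\psi_y^2\ge\frac p{1+\mu^2}\ge p_c\quad\text{on }\mcs,
\]
and the second inequality is an equality exactly at the crests. In particular, the right-hand side of (\ref{surf}) equals $p_c$. Theorem \ref{tsurf} now gives $\psi_y^2>p_c$ in $\Om\cup\mcb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tsharp}]
For $\lambda>2\hgm$ let $a(s):=(\lambda-2\hg(s))^{1/2}$. There is a solution of (\ref{pb}) with a flat surface for which $\psi_y=-a(\psi)$. Let
\[
\sigma(\lambda):=\inf\frac{\int_0^Ba^3(\varphi')^2\,ds-g\varphi(0)^2}{\int_0^Ba\varphi^2\,ds},
\]
the infimum being over nonzero $\varphi\in H^1(0,B)$ with $\varphi(B)=0$. This is the lowest eigenvalue of a regular Sturm--Liouville problem. We use the local bifurcation theorem of Constantin and Strauss \cite[Section 3]{CoS} in the following form: if $\sigma(\lambda)=-\pi^2/L^2$, then a curve of Stokes waves of period $2L$ bifurcates from this flow, and $\psi_y+a(\psi)\to0$ uniformly as the bifurcation point is approached. (The explicit condition on $\gamma$ assumed there serves only to produce such a $\lambda$ for a prescribed $L$.)

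Since $\hg$ is Lipschitz, $I:=\int_0^Ba^{-3}\,ds\to\infty$ as $\lambda\searrow2\hgm$. Fix $\lambda$ with $gI>1$. For $\varphi(s)=\int_s^Ba^{-3}$ the numerator above equals $I(1-gI)<0$. So $\sigma(\lambda)<0$, and we may take $L:=\pi/\sqrt{-\sigma(\lambda)}$. We obtain a sequence of Stokes waves along which
\[
\psi_y^2\to\lambda\quad\text{uniformly on }\mcs,\qquad\min_{\ovo}\psi_y^2\to\lambda-2\hgm.
\]
Together with Theorem \ref{tmain}, this proves the first assertion. It also shows that both (ii) and (iii) fail when $\hgm>0$. Conversely, (i) implies (ii) by Theorem \ref{tmain}, and (iii) by Theorem \ref{tsurf}.
\end{proof}

\end{document}
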